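# Bernoulli factories with boundary zeros: optimal tails and arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paes Leme and Schneider characterized the functions $f:[0,1]^d\to[0,1]$ that have a Bernoulli factory. We determine how fast these functions can be simulated. We characterize every power-law tail for the number of flips, up to logarithmic factors, and we characterize exponential tails. For Hölder classes of order at most 2 we find the sharp rate, which contains an unavoidable logarithm. Previous characterizations of uniform rates required $0<f<1$. We also extend the existence theorem to arbitrary domains and countably many coins.

## 1. Introduction

A *Bernoulli factory* for $f$ is a decision tree that flips coins of unknown biases $p_1,\dots,p_d$, uses auxiliary coins for free, halts almost surely, and outputs 1 with probability exactly $f(p)$. Except in Theorem 4, the domain is $Q=[0,1]^d$.

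Let $N$ be the largest number of times any one unknown coin is flipped. The *tail* of the factory is $\sup_{p\in Q}\mathbb P_p(N>n)$. A factory is *oblivious* if it draws $N$ in advance and then flips every coin $N$ times.

We write $\|\cdot\|$ for the supremum norm on $Q$. Degree means the maximum degree in a single variable, and $E_n(f)$ is the distance from $f$ to the polynomials of degree at most $n$. The notation $\tilde O$ hides a fixed power of the logarithm. A *Bernstein monomial* is a finite product $\prod_i p_i^{u_i}(1-p_i)^{v_i}$. The *face* $F_{A,S,B}$ consists of the points with $p_i=0$ on $A$, $0<p_i<1$ on $S$, and $p_i=1$ on $B$.

### Known results

**Existence.** Keane and O'Brien [KO] treated one coin, and Morina [M] treated the open simplex. Paes Leme and Schneider [PS] proved that a function $f$ on $Q$, or on a compact subset, has a factory if and only if it is continuous and both $h=f$ and $h=1-f$ are *polynomially bounded*. This means that, for some $c,m>0$,
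$$h\not\equiv0\text{ on }F_{A,S,B}\quad\Longrightarrow\quad h(p)\ge c\Big(\prod_{i\in S\cup B}p_i\prod_{i\in A\cup S}(1-p_i)\Big)^m\ \text{ for all }p.\tag{1}$$
Their theorem gives no bound on $N$.

**Speed.** For one coin and $0<f<1$, Nacu and Peres [NP] related exponential tails on closed subintervals of $(0,1)$ to analyticity. Holtz, Nazarov and Peres [HNP] characterized noninteger Hölder classes by simulation rates. The strongest result I know for several coins is due to Taylor [T]: a continuous $f:Q\to(0,1)$ has a factory with tail $O(n^{-s})$ if and only if $E_n(f)=O(n^{-2s})$. That theorem also covers products of simplices.

These results assume that $f$ is bounded away from 0 and 1, which makes (1) trivial. Koskela, Karvonen, Łatuszyński and Spanò [KKLS, §5] list the values 0 and 1, and exponential tails, as open problems for their oblivious one-coin factory.

### New results

Fix a face $F=F_{A,S,B}$. For a multi-index $\gamma$ supported on $A\cup B$, define the inward derivative
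$$\partial_F^\gamma=\prod_{i\in A}\partial_i^{\gamma_i}\prod_{i\in B}(-\partial_i)^{\gamma_i}.$$
Call $\gamma$ *active* for $f$ on $F$ if $\partial_F^\gamma f\not\equiv0$ on $F$. Call it *leading* if it is coordinatewise minimal among active multi-indices.

**Definition.** A function $f$ satisfies $(P_r)$ if $f\in C^r(Q)$ and there are $c,m_0>0$ such that, for every face $F$ and every leading $\gamma$ with $|\gamma|\le r$,
$$\partial_F^\gamma f(p)\ge c\prod_{i\in S}\big(p_i(1-p_i)\big)^{m_0}\qquad(p\in F).$$

Thus $(P_0)$ is (1) restricted to the face itself. Positivity conditions on minimal exponents also appear, for polynomials, in Pólya's theorem with zeros [CPR].

Let $\operatorname{bias}_n(f)$ be the least value of $\|f-g\|$, where $g$ is the output probability of a procedure that flips each coin at most $n$ times.

For $l\in\Omega_n=\{0,\dots,n\}^d$, put
$$\mu_\gamma(l)=\prod_i\mathbb E\prod_{t=1}^{\gamma_i}(Y_{i,t}-l_i/n),$$
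where $Y_{i,1},Y_{i,2},\dots$ are drawn without replacement from $l_i$ ones and $n-l_i$ zeros. Given $s>0$, define a variant of the Lorentz operators used in [HNP]:
$$L_nf(l)=\sum_{|\gamma|<2s}\frac{\partial^\gamma f(l/n)}{\gamma!}\,\mu_\gamma(l).$$
If $\gamma_i>0$ and $l_i\in\{0,n\}$ for some $i$, then $\mu_\gamma(l)=0$ and the term is omitted.

**Theorem 1 (power tails).** Let $f:Q\to[0,1]$, $s>0$ and $r=\lceil s\rceil-1$. The following are equivalent.

- **(a)** $f$ has a factory with tail $\tilde O(n^{-s})$.
- **(b)** $\operatorname{bias}_n(f)=\tilde O(n^{-s})$, and $f$ and $1-f$ satisfy $(P_r)$.
- **(c)** $E_n(f)=\tilde O(n^{-2s})$, all values of $L_nf$ lie within $\tilde O(n^{-s})$ of $[0,1]$, and $f$ and $1-f$ satisfy $(P_r)$.

The factory can be taken oblivious. The first condition in (c) ensures that $L_nf$ is defined.

So the best exponent for exact sampling is the minimum of two numbers: the best exponent for approximate sampling, and the first integer $r$ at which $(P_r)$ fails for $f$ or $1-f$. Either can be the smaller one.

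**Example.** For integers $1\le k<m$, the polynomial
$$f(x,y)=\tfrac14\big(x^m+x^k(2y-1)^2\big)$$
has a factory with tail $\tilde O(n^{-s})$ if and only if $s\le\min\{k,\ m/(m-k)\}$. Every rational number at least 1 is therefore the optimal exponent of some polynomial. In particular, $E_n(f)$ no longer determines the rate when $f$ has zeros.

**Theorem 2 (exponential tails).** A function $f:Q\to[0,1]$ has a factory with tail $O(e^{-cn})$ for some $c>0$ if and only if both of the following hold.

- $f$ is real analytic on a neighborhood of $Q$.
- For $h\in\{f,1-f\}$ and every face $F$, we have $\partial_F^\gamma h>0$ on $F$ whenever $\gamma$ is leading for $h$ on $F$.

The factory can be taken oblivious.

For $0<\alpha\le1$, let $H^\alpha$ be the class of $\alpha$-Hölder functions. For $1<\alpha\le2$, let it be the class of functions with $(\alpha-1)$-Hölder gradient.

**Theorem 3 (sharp Hölder rate).** Let $0<\alpha\le2$. Every $f\in H^\alpha$ that has a factory has an oblivious one with tail $O\big((\log n/n)^{\alpha/2}\big)$. For $d\ge2$, there is such an $f$ for which every factory has tail $\Omega\big((\log n/n)^{\alpha/2}\big)$.

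For $f\in H^\alpha$, the plug-in estimator gives $\operatorname{bias}_n(f)=O(n^{-\alpha/2})$. Hence Theorem 1 would be false with $O$ in place of $\tilde O$.

**Theorem 4 (arbitrary domains).** Let $J$ be finite or countable, and let $\mathcal D\subseteq[0,1]^J$ be any set, with the product topology. A function $f:\mathcal D\to[0,1]$ has a factory on $\mathcal D$ if and only if it is continuous and the following holds. Whenever $h\in\{f,1-f\}$ and $h(q)>0$, there are $c>0$ and a Bernstein monomial $w$ with $w(q)>0$ and $h\ge cw$ on $\mathcal D$.

For finite $J$ the last condition is equivalent to (1). So the compactness assumption in [PS] can be dropped.

## 2. Bernstein coefficients

Constants $c,C>0$ may change from line to line. A quantity is *negligible* if it is $O(n^{-b})$ for every $b$. We freely use the reflections $p_i\mapsto1-p_i$. We write $(n)_k=n(n-1)\cdots(n-k+1)$ and $(n)_\gamma=\prod_i(n)_{\gamma_i}$.

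Let $X_n\in\Omega_n$ count the heads in the first $n$ flips of each coin. A polynomial $h$ of degree at most $n$ has a unique array $h^{[n]}$ of *Bernstein coefficients* with $h(p)=\mathbb E_ph^{[n]}(X_n)$. Put $\|h\|_n=\max|h^{[n]}|$. The output probabilities of procedures with $N\le n$ are exactly the polynomials with $0\le h^{[n]}\le1$.

For $m\le n$ and an array $a$ on $\Omega_m$, put
$$Ua(j)=\mathbb E[a(X_m)\mid X_n=j].$$
The two levels will be clear from context. If $\deg h\le m$, then $h^{[n]}=Uh^{[m]}$, so $\|h\|\le\|h\|_n\le\|h\|_m$.

Given $X_n$, the coordinates of $X_m$ are independent and hypergeometric. Bernstein's inequality applies to them by [H, Theorem 4]. Thus a hypergeometric variable $Z$ with mean $z$ satisfies
$$\mathbb P\big(|Z-z|>\sqrt{zt}+t\big)\le2e^{-t/2}.\tag{2}$$

Let $\Delta^\gamma$ denote forward differences, and put $\nabla_n^\gamma h=(n)_\gamma\Delta^\gamma h^{[n]}$. This is the coefficient array of $\partial^\gamma h$ in multidegree $(n-\gamma_i)_i$. Hence
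$$\|\partial^\gamma h\|\le\max|\nabla_n^\gamma h|\le(2m)^{|\gamma|}\|h\|_m\qquad(\deg h\le m\le n).\tag{3}$$

A Bernstein monomial $w=\prod_ip_i^{u_i}(1-p_i)^{v_i}$ of total degree $W$ has
$$w^{[n]}(l)=\prod_i\frac{(l_i)_{u_i}(n-l_i)_{v_i}}{(n)_{u_i+v_i}}.\tag{4}$$
This is either zero or at least $n^{-W}$. It is at most each of $(l_i/n)^{u_i}$ and $(1-l_i/n)^{v_i}$. For large $n$ it is also at most $2w(l/n)$.

The next two lemmas are variants of the inversion and compression lemmas of [T], with different proofs. We write $\sin^2\theta=(\sin^2\theta_i)_i$.

**Lemma 5.** Let $\deg h\le D$ and $x=l/n$, and put $t_\gamma(h)=\partial^\gamma h(x)\mu_\gamma(l)/\gamma!$ for $\gamma\in\Omega_n$. Then
$$|t_\gamma(h)|\le\|h\|\,\frac{(9D/\sqrt n)^{|\gamma|}}{\sqrt{\gamma!}}.$$
If $D\le n$, then $h^{[n]}(l)=\sum_\gamma t_\gamma(h)$ and $\|h\|_n\le2^{d/2}e^{81dD^2/n}\|h\|$.

*Proof.* Put $v_i=x_i(1-x_i)$. We may assume that $v_i>0$ whenever $\gamma_i>0$.

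First consider one coordinate, with population $Y_1,\dots,Y_n$. The number $\binom nk\mu_k$ is the coefficient of $z^k$ in $\prod_t(1+z(Y_t-x))$. Since $|1+u|\le e^{\operatorname{Re}u+|u|^2/2}$, this product has modulus at most $e^{nv|z|^2/2}$. Cauchy's estimate on $|z|^2=k/(nv)$, together with $\binom nk\ge(n/k)^k$, gives
$$|\mu_k|\le(ekv/n)^{k/2}.$$

Since $h(\sin^2\theta)$ is a trigonometric polynomial of degree at most $2D$,
$$|h(\sin^2\theta)|\le\|h\|\exp\Big(2D\sum_i|\operatorname{Im}\theta_i|\Big).\tag{5}$$
In one coordinate, write $x=\sin^2\phi$ with $\phi$ real, and $z=\sin^2\theta$. Then $|z-x|=|\sin(\theta+\phi)|\,|\sin(\theta-\phi)|$. Both factors are at least $|\operatorname{Im}\theta|$, and one is at least $|\sin2\phi|/2=\sqrt v$. So $|\operatorname{Im}\theta|\le|z-x|/\sqrt v$. Cauchy's estimate with radii $\gamma_i\sqrt{v_i}/(2D)$ now gives
$$\frac{|\partial^\gamma h(x)|}{\gamma!}\le\|h\|\prod_{i:\gamma_i>0}\Big(\frac{2eD}{\gamma_i\sqrt{v_i}}\Big)^{\gamma_i}.\tag{6}$$
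This bound does not require $x$ to be a grid point. Multiplying the two estimates proves the first claim, since $2e^{3/2}<9$.

The degree-$n$ coefficient of $(p-x)^\gamma$ at $l$ is $\mu_\gamma(l)$, so Taylor's formula gives the identity. Finally, $\sum_kz^k/\sqrt{k!}\le\sqrt2e^{z^2}$ by Cauchy–Schwarz. ∎

**Lemma 6.** If $\deg g\le m\le n/\log^2n$, there is a polynomial $P$ of degree at most $\sqrt n$ with $\|g-P\|_n\le\zeta_n\|g\|_m$. Here $\zeta_n$ is negligible and independent of $g$ and $m$. Consequently,
$$\|g\|_n\le C\|g\|+C\zeta_n\|g\|_m.$$

*Proof.* Assume $\|g\|_m=1$, and expand $g(\sin^2\theta)=\sum_{k\in\Omega_m}c_k\prod_i\cos2k_i\theta_i$. If one $\theta_i$ has imaginary part $\tau$ and the others are real, then
$$|g(\sin^2\theta)|\le(|\sin\theta_i|^2+|\cos\theta_i|^2)^m=\cosh^m2\tau\le e^{2m\tau^2}.$$
Shifting the contour to $\tau=|k|_\infty/(2m)$ gives $|c_k|\le2^de^{-|k|_\infty^2/(2m)}$.

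Let $P$ consist of the terms with $|k|_\infty\le\sqrt n$. By Lemma 5, for large $n$ every other term has $\|\cdot\|_n$-norm at most $Ce^{-n/(4m)}\le Ce^{-(\log^2n)/4}$. There are at most $(n+1)^d$ such terms. The last claim follows from $\|P\|_n\le C\|P\|$. ∎

## 3. From approximate to exact sampling

The first lemma is an oblivious version of the envelope construction in [NP, Proposition 3].

**Lemma 7.** Let $n_1<n_2<\cdots$ and $1>\eta_1>\eta_2>\cdots\to0$. Suppose that arrays $b_k,b_k'\ge0$ on $\Omega_{n_k}$ satisfy
$$Ub_k\le b_{k+1},\qquad Ub_k'\le b_{k+1}',\qquad b_k+b_k'\ge1-\eta_k.$$
Suppose also that $\mathbb E_pb_k(X_{n_k})\le f(p)$ and $\mathbb E_pb'_k(X_{n_k})\le1-f(p)$. Then $f$ has an oblivious factory with $\mathbb P(N>n_k)=\eta_k$.

*Proof.* Put $\eta_0=1$ and $c_0=c_0'=0$. Inductively choose arrays with
$$Uc_{k-1}\le c_k\le b_k,\qquad Uc'_{k-1}\le c'_k\le b'_k,\qquad c_k+c'_k=1-\eta_k.$$
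This is possible because the lower bounds sum to $1-\eta_{k-1}$ and the upper bounds sum to at least $1-\eta_k$.

Choose $k$ with probability $\eta_{k-1}-\eta_k$ and flip each coin $n_k$ times. Output 1 with probability $(c_k-Uc_{k-1})(X_{n_k})/(\eta_{k-1}-\eta_k)$, and output 0 otherwise. By telescoping, the two outputs have probabilities at most $f(p)$ and $1-f(p)$. Both bounds must be equalities. ∎

When $0<f<1$, one obtains $b_k$ by subtracting a small constant from an approximate sampler. Near a zero this gives negative coefficients, and taking positive parts destroys the inequality $Ub_k\le b_{k+1}$. The next lemma enforces that inequality and bounds all the resulting corrections by one fixed polynomial $w$.

**Lemma 8.** Let $w$ be a finite sum of Bernstein monomials of total degree at most $W$. Let $n_1>W$, $n_{k+1}\ge2n_k$, and $\frac12>\varepsilon_1>\varepsilon_2>\cdots\to0$. Let $a_k:\Omega_{n_k}\to[0,1]$ satisfy $\mathbb E_pa_k(X_{n_k})\to f(p)$. Assume the following for all $k$.

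1. $|a_{k+1}-Ua_k|\le\varepsilon_{k+1}/2$.
2. At each $j\in\Omega_{n_{k+1}}$, either $U\min(a_k,\varepsilon_k)\ge2\varepsilon_{k+1}$, or $U\mathbf 1_{\{a_k>\varepsilon_k\}}\le\min(n_{k+1}^{-W-1},\varepsilon_{k+1}/2)$.
3. If $a_k(l)>\varepsilon_k$, then $w^{[n_k]}(l)>0$.
4. If $a_k(l)\le3\varepsilon_k$, then $w^{[n_k]}(l)\le\varepsilon_{k+1}/2$.

Assume the same for the arrays $1-a_k$, with a possibly different $w$. Then $f$ has an oblivious factory with $\mathbb P(N>n_k)=2\varepsilon_k$.

*Proof.* Define
$$b_1=(a_1-\varepsilon_1)_+,\qquad b_{k+1}=\max(Ub_k,\ a_{k+1}-\varepsilon_{k+1}),$$
and put $\delta_k=\sum_{i=2}^k1/n_i\le1$. We claim that at every point,
$$\text{either}\quad b_k=a_k-\varepsilon_k,\quad\text{or}\quad a_k\le3\varepsilon_k\ \text{ and }\ b_k\le\delta_kw^{[n_k]}.$$
This is clear for $k=1$. If it holds for $k$, then hypothesis 4 gives
$$b_k\le(a_k-\varepsilon_k)_++\min\big(\delta_kw^{[n_k]},\ \varepsilon_{k+1}/2\big).\tag{7}$$

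Fix $j\in\Omega_{n_{k+1}}$. If the first alternative of hypothesis 2 holds, then at $j$
$$Ub_k\le Ua_k-2\varepsilon_{k+1}+\varepsilon_{k+1}/2\le a_{k+1}-\varepsilon_{k+1},$$
which proves the claim there.

Otherwise put $\pi=U\mathbf 1_{\{a_k>\varepsilon_k\}}(j)$. Then $Ua_k(j)\le2\varepsilon_{k+1}+\pi$, so $a_{k+1}(j)\le3\varepsilon_{k+1}$. If $\pi>0$, hypothesis 3 gives $w^{[n_{k+1}]}(j)>0$, and then (4) gives $w^{[n_{k+1}]}(j)\ge n_{k+1}^{-W}$. In all cases, therefore, $\pi\le w^{[n_{k+1}]}(j)/n_{k+1}$. By (7),
$$Ub_k(j)\le\pi+\delta_kw^{[n_{k+1}]}(j)\le\delta_{k+1}w^{[n_{k+1}]}(j).$$
This completes the induction.

The expectations $\mathbb E_pb_k(X_{n_k})$ increase with $k$, and by (7) their limit is at most $f(p)$. Construct $b'_k$ from $1-a_k$ in the same way. Then $b_k+b_k'\ge1-2\varepsilon_k$, and Lemma 7 applies. ∎

We will build $w$ from the following monomials, where $M$ is a large integer and $F=F_{A,S,B}$:
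$$w_{F,\gamma}=\prod_{i\in A}p_i^{\gamma_i}(1-p_i)^M\prod_{i\in S}p_i^M(1-p_i)^M\prod_{i\in B}p_i^M(1-p_i)^{\gamma_i}.$$
We abbreviate $F_I=F_{I,I^c,\emptyset}$ and record one observation.

**(R)** If $\gamma$ is active on $F_{A,S,B}$ and $I\subseteq A$, then the restriction $\gamma_I$ is active on $F_I$.

Otherwise $\partial^{\gamma_I}f$ would vanish on the closure of $F_I$, and so would its derivatives in the remaining directions.

## 4. Proof of Theorem 1

Note that $r<s\le r+1$.

### 4.1. (a) implies (b)

Stopping the factory when $N$ would exceed $n$ shows that $\operatorname{bias}_n(f)$ is at most the tail.

Write $f=\sum_kG_k$, where $G_k$ is the probability of output 1 with $2^{k-1}<N\le2^k$, and $G_0$ covers $N\le1$. The degree-$2^k$ coefficients of $G_k$ lie in $[0,1]$, and $\|G_k\|\le k^{O(1)}2^{-ks}$ for large $k$. Lemma 6 with $n=k^32^k$, followed by (3), gives
$$\|\partial^\gamma G_k\|\le k^{O(1)}2^{k(|\gamma|-s)}.$$
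So the series converges in $C^r(Q)$.

Fix a face $F$, reflected so that $B=\emptyset$. Each $G_k$ is a positive combination of Bernstein monomials. Call the exponent of $(p_i)_{i\in A}$ in a monomial its *order*. On $F$, the derivative $\partial^\beta$ of a monomial vanishes unless its order is at most $\beta$. If the order equals $\beta$, the derivative is $\beta!$ times a Bernstein monomial in $(p_i)_{i\in S}$.

Let $\gamma$ be leading with $|\gamma|\le r$. Some occurring monomial has order at most $\gamma$. Choose a minimal occurring order $\beta\le\gamma$. Every term of $\partial^\beta f$ is then nonnegative on $F$, and one term is a positive multiple of a Bernstein monomial in $(p_i)_{i\in S}$. So $\beta$ is active, which forces $\beta=\gamma$, and $(P_r)$ follows. The same argument applies to $1-f$.

### 4.2. (b) is equivalent to (c)

Suppose that $E_n(f)=\tilde O(n^{-2s})$. Write $f=\sum_kh_k$, where $h_0+\dots+h_k$ is a best approximant of degree at most $2^k$. Then $\|h_k\|\le k^{O(1)}4^{-ks}$ for large $k$. By (6), the series can be differentiated termwise along each face, to any order below $2s$. So $L_nf$ is defined.

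Put $P_n=\sum_{2^k\le\sqrt n}h_k$, so that $\|f-P_n\|=\tilde O(n^{-s})$. Lemma 5 gives
$$|L_nf-P_n^{[n]}|\le C\sum_{2^k>\sqrt n}\ \sum_{|\gamma|<2s}\|h_k\|\Big(\frac{2^k}{\sqrt n}\Big)^{|\gamma|}+C\sum_{2^k\le\sqrt n}\|h_k\|\Big(\frac{2^k}{\sqrt n}\Big)^{2s}=\tilde O(n^{-s}).\tag{8}$$
Under (c), clipping $P_n^{[n]}$ to $[0,1]$ therefore gives bias $\tilde O(n^{-s})$.

Conversely, assume (b). With $m=\lfloor n/\log^2n\rfloor$, choose $g$ such that $0\le g^{[m]}\le1$ and $\|f-g\|=\tilde O(n^{-s})$. The polynomial $P$ of Lemma 6 shows that $E_{\lfloor\sqrt n\rfloor}(f)=\tilde O(n^{-s})$. Moreover,
$$\|P_n-g\|_n\le C\|P_n-P\|+\|P-g\|_n=\tilde O(n^{-s}).$$
Since $0\le g^{[n]}\le1$, (8) gives (c).

### 4.3. (b) implies (a)

For large $n$, put $\lambda=\lambda_n=\lceil\log^2n\rceil$ and $m=\lfloor n/\lambda^3\rfloor$. Choose a polynomial $q_n$ with
$$0\le q_n^{[m]}\le1,\qquad\|f-q_n\|=\tilde O(n^{-s}).$$
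Write $a=q_n^{[n]}$. We verify the hypotheses of Lemma 8 for these arrays along a suitable sequence of levels. The argument for $1-f$ and $1-q_n$ is identical.

**Step 1: differences.** For $n\le n'\le2n$, Lemma 6 gives $\|q_{n'}-q_n\|_{n'}=\tilde O(n^{-s})$. Telescope over doublings and use (3). Uniformly in $n'\ge n$, for $|\gamma|\le r$,
$$\max|\nabla_{n'}^\gamma(q_{n'}-q_n)|=\tilde O(n^{|\gamma|-s}),\qquad\|\partial^\gamma(f-q_n)\|=\tilde O(n^{|\gamma|-s}).\tag{9}$$

For $|\gamma|=r+1$, telescoping from a fixed level up to $n$ gives $\max|\nabla_n^\gamma q_n|=\tilde O(n^{r+1-s})$. Thus $\max|\Delta^\gamma a|=\tilde O(n^{-s})$. If $l_i\le Y$ for $i\in I$, Newton's formula yields
$$a(l)=\sum_{\gamma\le l_I,\ |\gamma|\le r}\binom{l_I}{\gamma}\Delta^\gamma a(0_I,l_{I^c})+Y^{r+1}\tilde O(n^{-s}),\tag{10}$$
because the remainder is a sum of $\binom{|l_I|}{r+1}$ differences of order $r+1$.

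If $\gamma$ is supported on $I$, has $|\gamma|\le r$, and is not active on $F_I$, then
$$\max|\Delta^\gamma a(0_I,\cdot)|=\tilde O(n^{-s}).\tag{11}$$
To see this, apply Lemma 6 to the restriction of $\partial^\gamma q_n$ to the closure of $F_I$. Its norm is $\tilde O(n^{|\gamma|-s})$ by (9). Its degree-$m$ coefficients are bounded by $(2m)^r$, and its degree-$n$ coefficients are $(n)_\gamma\Delta^\gamma a(0_I,\cdot)$.

Finally, there is $\omega\in(0,1]$ such that, for $|\gamma|\le r$ and $y\in Q$,
$$|\nabla_n^\gamma q_n(l)-\partial^\gamma f(y)|\le C\delta^\omega,\qquad\text{where }\delta=1/n+|l/n-y|_\infty.\tag{12}$$
Indeed, for $k\le n$, both $\nabla_n^\gamma q_k(l)$ and $\partial^\gamma q_k(y)$ are averages of the array $\nabla_k^\gamma q_k$, which is bounded by $(2k)^r$. The first average uses sampling without replacement, and the second uses independent $y$-coins. These two laws differ by $O(k^2\delta)$ in total variation. By (9), the left side of (12) is therefore $\tilde O(k^{r-s})+O(k^{r+2}\delta)$. Take $k$ of order $\delta^{-1/(r+3)}$.

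**Step 2: neighboring coefficients.** We have $a=Uq_n^{[m]}$. In one coordinate, the kernel of $U$ is $\pi(u\mid t)=\binom tu\binom{n-t}{m-u}/\binom nm$. Where it is positive,
$$\frac{\pi(u\mid t+1)}{\pi(u\mid t)}=\frac{1-(m-u)/(n-t)}{1-u/(t+1)}.$$
For $t\le n/2$ this ratio is at least $1-2m/n$. Since $q_n^{[m]}\ge0$,
$$a(l+e_i)\ge(1-2\lambda^{-3})\,a(l)\qquad(l_i\le n/2).\tag{13}$$

Now let $\lambda^3\le t\le3n/4$. By (2), both $\pi(\cdot\mid t)$ and $\pi(\cdot\mid t+1)$ give negligible mass to the set $|u-mt/n|>3\sqrt{t/\lambda}$. Outside that set, both $u/(t+1)$ and $(m-u)/(n-t)$ equal $m/n+O((\lambda t)^{-1/2})$. Hence
$$a(l+e_i)=\big(1+O((\lambda l_i)^{-1/2})\big)\,a(l)+\text{negligible}\qquad(\lambda^3\le l_i\le3n/4).\tag{14}$$

**Step 3: parameters.** Let $m_0$ be the exponent in $(P_r)$. Choose $R>1$, and then integers $M>r$ and $K\ge1$, such that
$$R\omega>2dm_0,\qquad\frac{sR^{d+1}}M\le\frac{s-r}2,\qquad K(s-r)>3r.$$
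Let $w=\sum w_{F,\gamma}$, summed over all faces $F$ and all $\gamma$ active on $F$ with $|\gamma|\le r$. Put
$$n_{k+1}=\lambda_{n_k}^Kn_k,\qquad\varepsilon_k=n_k^{-s}(\log n_k)^{K'},\qquad a_k=q_{n_k}^{[n_k]}.$$

Write $n=n_k$, $\Lambda=\lambda^K$ and $\varepsilon=\varepsilon_k$. Then $\varepsilon_{k+1}\sim\Lambda^{-s}\varepsilon$. Choose $K'$ so large that $n^{-s}$ and all the $\tilde O(n^{-s})$ errors above are $o(\varepsilon_{k+1})$, even after multiplication by $\lambda^{3(r+1)}$. Finally take $n_1$ large.

Hypothesis 1 now follows from (9) with $\gamma=0$.

**Step 4: hypothesis 2.** Fix $j\in\Omega_{\Lambda n}$, and reflect so that $z=j/\Lambda$ has all $z_i\le n/2$. Let $X$ have the law of $X_n$ given $X_{\Lambda n}=j$. Its mean is $z$.

Call $l$ *typical* if $l\le j$ and $|l_i-z_i|\le\sqrt{\lambda z_i}+\lambda$ for all $i$. By (2), $X$ is typical except with negligible probability. If no typical $l$ has $a(l)>\varepsilon$, the second alternative of hypothesis 2 holds.

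Otherwise fix such an $l$, and let $I=\{i:z_i\le2\lambda^3\}$. On $I$, typical coordinates are at most $3\lambda^3$. Off $I$, they lie within $2\sqrt{\lambda z_i}\le z_i/2$ of $z_i$. By (10), there is $\gamma\le l_I$ with $|\gamma|\le r$ and
$$a(\gamma,l_{I^c})\ge c\lambda^{-3r}\varepsilon.$$

Let $l'$ be any typical point with $l'_I\ge\gamma$. We can reach it from $(\gamma,l_{I^c})$ by $O(\lambda^3)$ upward steps in the coordinates of $I$, and $O(\sqrt{\lambda z_i})$ steps in each coordinate $i\notin I$. By (13) and (14), these steps lose only a constant factor and a negligible amount. So $a(l')\ge c\lambda^{-3r}\varepsilon$.

Since $j_I\ge\gamma$, we can mark $\gamma_i$ heads of each coin $i\in I$. All marked heads fall among the first $n$ flips with probability $(n)_\gamma/(\Lambda n)_\gamma\ge c\Lambda^{-r}$, and in that case $X_I\ge\gamma$. Therefore
$$U\min(a,\varepsilon)(j)\ge c\lambda^{-3r}\Lambda^{-r}\varepsilon\ge2\varepsilon_{k+1},$$
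where the last inequality uses $K(s-r)>3r$.

**Step 5: hypothesis 3.** Suppose $a(l)>\varepsilon$. Reflect so that all $l_i\le n/2$, and let $I=\{i:l_i<M\}$. By (10) and (11), some $\gamma\le l_I$ with $|\gamma|\le r$ is active on $F_I$. Then $w_{F_I,\gamma}^{[n]}(l)>0$ by (4).

**Step 6: hypothesis 4.** Suppose $w^{[n]}(l)>\varepsilon_{k+1}/2$. Then one summand has $w_{F,\gamma}^{[n]}(l)\ge n^{-s}$. Reflect so that $F=F_{A,S,\emptyset}$, and put $x=l/n$ and $\nu_t=n^{-sR^t/M}$. By (4),
$$l_A\ge\gamma,\qquad1-x_i\ge\nu_0\ \text{ for all }i,\qquad x_i\ge\nu_0\ \text{ for }i\in S.$$
Our choice of $M$ gives $\nu_{d+1}\ge n^{-(s-r)/2}\ge1/n$.

For some $t\in\{0,\dots,d\}$, the interval $[\nu_{t+1},\nu_t)$ contains no $x_i$. Let $I=\{i:x_i<\nu_{t+1}\}$, which is a subset of $A$. Let $y\in F_I$ be obtained from $x$ by setting the coordinates in $I$ to zero.

By (R), there is a leading $\beta\le\gamma_I$ on $F_I$. Condition $(P_r)$ gives $\partial^\beta f(y)\ge c\nu_t^{2dm_0}$. By (12),
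$$\nabla_n^\beta q_n(l-\beta)\ge c\nu_t^{2dm_0}-C\nu_t^{R\omega}\ge\nu_t^R\ge n^{-(s-r)/2}.$$
So some $l'$ with $l-\beta\le l'\le l$ has $a(l')\ge cn^{-(s+r)/2}$. By (13), also $a(l)\ge cn^{-(s+r)/2}$. This exceeds $3\varepsilon$ because $r<s$, which proves hypothesis 4.

Lemma 8 now gives an oblivious factory with $\mathbb P(N>n_k)=2\varepsilon_k$. Since $n_{k+1}/n_k$ is polylogarithmic, its tail is $\tilde O(n^{-s})$. ∎

### 4.4. The example

Let $f=\frac14(x^m+x^k(2y-1)^2)$. We have $f\ge x^m/4$ and $1-f\ge\frac12$. All derivatives of $f$ of order below $k$ vanish on $x=0$. On that edge, the leading derivative is a multiple of $(2y-1)^2$, which vanishes at $y=\frac12$. So $(P_r)$ holds exactly when $r<k$, that is, when $s\le k$.

For a polynomial, $P_n=f$ for large $n$. By (8), we may replace $L_nf$ by $f^{[n]}$ in (c). These coefficients are at most $\frac12$ and vanish for $i<k$. For $i\ge k$,
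$$4f^{[n]}(i,j)=\frac{(i)_k}{(n)_k}\left[\frac{(i-k)_{m-k}}{(n-k)_{m-k}}+\frac{(2j-n)^2-n}{n(n-1)}\right].$$
The bracket is at least $-1/(n-1)$, and it is negative only if $i\le Cn^{1-1/(m-k)}$. Hence $f^{[n]}\ge-Cn^{-m/(m-k)}$. For even $n$, this order is attained at $j=n/2$ and $i=k+\lfloor n^{1-1/(m-k)}/4\rfloor$. Theorem 1 gives the stated range of $s$.

## 5. Proof of Theorem 2

**Necessity.** We have $f=\sum_nG_n$, where $G_n(p)=\mathbb P_p(\text{output }1,\ N=n)$ has degree at most $n$ and norm $O(e^{-cn})$. By (5), the series converges uniformly on a complex neighborhood of $Q$. Positivity of the leading derivatives follows from Theorem 1, applied with every $s$.

**Sufficiency.** We first show that $f$ is a finite sum
$$f=\sum_jw_ju_j,\tag{15}$$
where each $w_j$ is a Bernstein monomial and each $u_j$ is analytic and strictly positive on $Q$.

A subset of $\mathbb N^d$ has finitely many minimal elements (Dickson's lemma). So we can choose $M$ larger than every entry of every leading multi-index, on every face.

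In one variable, Hermite interpolation writes an analytic function $h$ as
$$h=\sum_{a<M}\phi_a(h)\,p^a(1-p)^M+\sum_{a<M}\psi_a(h)\,p^M(1-p)^a+p^M(1-p)^M\tilde h,$$
with $\tilde h$ analytic. Here $\phi_a(h)$ is the $a$th Taylor coefficient of $h/(1-p)^M$ at 0, so it involves only derivatives of order at most $a$ at 0. The functional $\psi_a$ is its reflection.

Applying this in every variable gives $f=\sum w_{G,\gamma}u_{G,\gamma}$, summed over faces $G$ and multi-indices $\gamma$ with entries below $M$. Each $u_{G,\gamma}$ is analytic, and it vanishes identically unless $\gamma$ dominates a multi-index active on $G$. Keep only the terms with this domination property, and list them as $w_ju_j$. It remains to make the $u_j$ positive.

Fix $q$ in a face $F$, reflected so that $F=F_{A,S,\emptyset}$. Write $w_j=p^{\gamma^j}v_j$, where $\gamma^j$ is supported on $A$ and $v_j$ is a polynomial with $v_j(q)>0$. Every multi-index active on $F$ dominates some $\gamma^j$.

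Conversely, each $\gamma^j$ dominates a multi-index that is leading on $F$. To see this, let $w_j=w_{G,\gamma}$, and let $I$ consist of the $i\in A$ for which $p_i=0$ on $G$. Then $\gamma^j$ equals $\gamma$ on $I$ and equals $M$ on $A\setminus I$. By (R), some $\beta\le\gamma_I$ is active on $F_I$. By analyticity, some derivative of $\partial^\beta f$ in the directions $A\setminus I$ is not identically zero on $F$. So some leading multi-index on $F$ is at most $\gamma$ on $I$. Its other entries are below $M$, so it is at most $\gamma^j$.

It follows that every minimal element $\gamma$ of $\{\gamma^j\}$ is leading on $F$. For such $\gamma$,
$$\sum_{j:\gamma^j=\gamma}u_j(q)v_j(q)=\frac{\partial^\gamma f(q)}{\gamma!}>0.\tag{16}$$

Call a vector $\sigma$ of polynomials a *relation* if $\sum_j\sigma_jw_j=0$. Whenever $\gamma^i\le\gamma^j$, the vector $v_ie_j-p^{\gamma^j-\gamma^i}v_je_i$ is a relation. By adding multiples of these to $u=(u_j)_j$, we can change $u_j(q)$ arbitrarily when $\gamma^j$ is not minimal. We can also make any change to the other values that preserves the sums (16). So there is a relation $\sigma_q$ such that $u+\sigma_q$ is coordinatewise positive near $q$.

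Cover $Q$ by finitely many such neighborhoods, and take a subordinate continuous partition of unity $(\chi_q)$. Then $u+\sum_q\chi_q\sigma_q$ is positive on $Q$. It remains positive when the $\chi_q$ are replaced by close polynomial approximations. This proves (15).

We now build the factory. By analyticity, there are $c>0$ and polynomials $u_{j,k}$ of degree at most $k$ with $\|u_j-u_{j,k}\|=O(e^{-2ck})$. Keep this $c$ fixed. By Lemma 5, there is an integer $L$ such that $\|h\|_{Lk}\le Ce^{ck/2}\|h\|$ whenever $\deg h\le2k$.

Put $\tilde u_{j,k}=u_{j,k}-e^{-ck}$. For all $k$ beyond some large $k_0$, the increment $\tilde u_{j,k}-\tilde u_{j,k-1}$ has nonnegative degree-$Lk$ coefficients. The polynomial $\tilde u_{j,k_0}$ is positive on $Q$, so by Lemma 5 it has positive coefficients in all large degrees.

Let $g_k=\sum_jw_j\tilde u_{j,k}$ and $n_k=Lk+2M$. For large $k$, both $g_k$ and $g_k-g_{k-1}$ have nonnegative degree-$n_k$ coefficients, and $0\le f-g_k\le Ce^{-ck}$. Construct $g_k'$ for $1-f$ in the same way, using common values of $M$, $c$ and $L$.

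The polynomial $1-g_k-g_k'$ has degree at most $2k$ for large $k$. Hence $\|1-g_k-g_k'\|_{n_k}\le Ce^{-ck/2}$. Lemma 7, applied to the coefficient arrays of $g_k$ and $g'_k$ for large $k$, gives an oblivious factory with exponential tail. ∎

## 6. Proof of Theorem 3

**Upper bound.** Let $w=\sum_Fw_{F,0}$, summed over the faces on which $f\not\equiv0$. By (1), we can choose $M$ so that $w\le Cf^2$. Put $W=2dM$. Fix an integer $\Lambda$ with $\Lambda^{\alpha/2}\ge32$, and set
$$n_{k+1}=\Lambda n_k,\qquad a_k(l)=f(l/n_k),\qquad\varepsilon_k=K(\log n_k/n_k)^{\alpha/2}.$$
We take first $K$ and then $n_1$ large, so that $\varepsilon_{k+1}\le\varepsilon_k/16$. Write $n=n_k$. We check the hypotheses of Lemma 8.

*Hypothesis 1.* Given $X_{\Lambda n}=j$, the vector $X_n/n$ has mean $j/(\Lambda n)$ and coordinate variances at most $1/n$. Hence $|a_{k+1}-Ua_k|=O(n^{-\alpha/2})=o(\varepsilon_{k+1})$.

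*Hypothesis 2.* The function $\Phi(\theta)=f(\sin^2\theta)$ is nonnegative and belongs to $H^\alpha$ on $\mathbb R^d$. Therefore
$$\Phi(\theta+h)\le\Phi(\theta+h)+\Phi(\theta-h)\le2\Phi(\theta)+C|h|^\alpha.\tag{17}$$
Reflect and define typical points as in Step 4, with $t=(2W+6)\log n$ in place of $\lambda$. Atypical points have total probability at most $2dn^{-W-3}$. So the second alternative holds if no typical point has $a_k>\varepsilon_k$.

Typical points satisfy $|\sqrt{l_i}-\sqrt{z_i}|\le2\sqrt t$ and $l_i\le3n/4$. Their angles $\theta_i=\arcsin\sqrt{l_i/n}$ are thus within $C\sqrt{\log n/n}$ of one another. If one typical point has $a_k>\varepsilon_k$, then for large $K$, (17) shows that all typical points have $a_k\ge\varepsilon_k/4$. In that case $U\min(a_k,\varepsilon_k)\ge\varepsilon_k/8\ge2\varepsilon_{k+1}$.

*Hypothesis 3.* Suppose $a_k(l)>\varepsilon_k$. Reflect so that all $l_i\le n/2$, and let $I=\{i:l_i<M\}$. Setting the coordinates in $I$ to zero changes $f(l/n)$ by $O(n^{-\min(\alpha,1)})=o(\varepsilon_k)$. So $f\not\equiv0$ on $F_I$, and $w_{F_I,0}^{[n]}(l)>0$.

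*Hypothesis 4.* If $a_k(l)\le3\varepsilon_k$, then $w^{[n]}(l)\le2w(l/n)\le C\varepsilon_k^2=o(\varepsilon_{k+1})$.

The same checks apply to $1-f$, and Lemma 8 gives the upper bound.

**Lower bound.** Let $\varphi:\mathbb R\to[0,1]$ be smooth and compactly supported, with $\varphi(0)=0$ and $\varphi(1)=1$. Using the first two coins, define
$$f(x,y)=\tfrac14\Big(x^6+x^\alpha\varphi\big((y-\tfrac12)/x\big)\Big),\qquad f(0,y)=0.$$
The second summand, extended by zero to $x\le0$, is homogeneous of degree $\alpha$ about $(0,\frac12)$ and smooth away from that point. So $f\in H^\alpha$. Since $f\ge x^6/4$ and $1-f\ge\frac12$, condition (1) holds and $f$ has a factory.

Take any factory for $f$, and let $\mathcal E$ be the event that it outputs 1 with $N\le n$. Compare $p=(x,\frac12+x)$ with $q=(x,\frac12)$, where $x^2=\log n/(8n)$. The likelihood ratio of the first $n$ flips of each coin has second moment $(1+4x^2)^n$ under $q$. By Cauchy–Schwarz,
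$$\mathbb P_p(\mathcal E)\le f(q)^{1/2}e^{2nx^2}\le x^3n^{1/4}=o(x^2).$$
Hence $\mathbb P_p(N>n)\ge f(p)-\mathbb P_p(\mathcal E)\ge x^\alpha/4-o(x^2)$, which is the required bound. ∎

## 7. Proof of Theorem 4

**Necessity.** The probability of each leaf is a positive multiple of a Bernstein monomial. Both $f$ and $1-f$ are sums of such terms, so both are lower semicontinuous, and $f$ is continuous. A leaf that has the appropriate label and positive probability at $q$ supplies $cw$.

**Sufficiency.** Put $f_1=f$ and $f_0=1-f$. We first construct a factory on $\mathcal D$ whose output probabilities satisfy $g_y\le3f_y$ for $y=0,1$.

For each $q\in\mathcal D$, choose a label $y$ with $f_y(q)\ge\frac12$, and choose $c,w$ for $f_y$ and $q$ as in the hypothesis. By continuity, there are a finite set $J_q\subseteq J$ and $\delta>0$ such that $f_y(p)>\frac13$ whenever $p\in\mathcal D$ and $|p_i-q_i|<3\delta$ for all $i\in J_q$.

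The *test* $(q,n)$ flips each coin in $J_q$ exactly $n$ times. With fresh flips, it also makes $n$ independent trials of success probability $w(p)$. It accepts if each empirical mean is within $2\delta$ of the corresponding $q_i$ and at least one trial succeeds.

As $n\to\infty$, the acceptance probability tends to 1 at every point of the open neighborhood
$$V_q=\{p:\ w(p)>0,\ |p_i-q_i|<\delta\text{ for all }i\in J_q\}.$$
On the other hand, if $f_y(p)\le\frac13$, Hoeffding's inequality and independence bound the acceptance probability by
$$2e^{-2n\delta^2}\cdot nw(p)\le\frac{2n}{c}e^{-2n\delta^2}f_y(p).\tag{18}$$

The space $\mathcal D$ is second countable, so countably many sets $V_q$ cover it. List their centers as $q_1,q_2,\dots$, repeating each infinitely often. Choose $n_k\ge k$ so that, for the test $(q_k,n_k)$, the factor multiplying $f_y(p)$ in (18) is at most $2^{-k}$. Run these tests in order, and output the label of the first one that accepts.

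This procedure halts almost surely on $\mathcal D$. If $f_y(p)\le\frac13$, summing (18) gives $g_y(p)\le f_y(p)$. Otherwise $g_y(p)\le1<3f_y(p)$.

We finish with the iteration of [KO] and [PS]. The functions $\tilde f_y=\frac43(f_y-\frac14g_y)$ sum to 1. They are continuous, because the $g_y$ are continuous by the necessity part. They also satisfy $\tilde f_y\ge f_y/3$. So $\tilde f_1$ again meets the hypothesis of the theorem. Iterating gives
$$f=\sum_{k\ge0}\tfrac14\big(\tfrac34\big)^kg^{(k)},$$
where each $g^{(k)}$ has a factory on $\mathcal D$. Choose $k$ with probability $\frac14(\frac34)^k$ and run that factory. ∎
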